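\documentclass[aps,pre,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\E}{\mathbb E}
\newcommand{\cM}{\mathcal M}
\newcommand{\ch}[2]{\langle\!\langle #1\rangle\!\rangle_{#2}}

\begin{document}

\title{Exact asymptotics of spectral large deviations in diluted random matrices:\\ the replica rate function and its prefactor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor $1+o(1)$, the Laplace functional of the empirical spectral distribution function of Erd\H{o}s--R\'enyi graphs. The result holds for every fixed mean degree $c>0$ and every smooth source below a threshold that does not depend on the size $N$. In this regime we prove that the replica-symmetric equation has a unique solution and gives the exact exponent. The remaining factor converges to a constant, which we express as a convergent series of open and closed chains. For smooth linear spectral statistics we deduce the exact asymptotics of the tail probabilities in a fixed interval around the typical value. The proofs interpolate between one graph and two independent graphs of half the size, and use no replicas.
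\end{abstract}

\maketitle

\emph{Introduction.---} A rate function gives the probability of an atypical spectrum only up to subexponential factors. For invariant random matrices, the joint density of the eigenvalues yields both the rate \cite{BAG} and its corrections \cite{BG}. Graphs of bounded mean degree have no such density. Their typical spectrum is described by the replica and cavity equations \cite{RB,Kuhn,RPKT}, which are known to be exact \cite{BL}.

Metz and P\'erez Castillo extended the replica method to large deviations of the number of eigenvalues in an interval \cite{MPC}. Guzm\'an-Gonz\'alez and P\'erez Castillo then treated the whole spectral distribution function \cite{GP}. Assuming replica symmetry, they obtained its cumulant-generating functional and candidate rate functions for linear statistics. Their formula is a prediction for the exponent only, and their numerical tails show finite-size effects.

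The rigorous results closest to this problem concern other scales. The large-deviation principle of Bordenave and Caputo for local neighborhoods \cite{BC} gives the exponent as a variational problem over random trees. Shcherbina and Tirozzi proved a central limit theorem for linear statistics \cite{ST}. Asymptotics of the probabilities themselves have been obtained for triangle counts \cite{LPY}. On the heuristic side, Ferrari \emph{et al.} wrote the $1/N$ correction to the mean free energy of spin systems on Erd\H{o}s--R\'enyi graphs as a sum over open and closed chains \cite{Ferrari}. Related loop series exist for the mean spectrum of regular graphs \cite{MPL} and for spectrally constrained regular graphs \cite{LC}.

Here we prove the formula of Ref.~\cite{GP} for small smooth sources, and we find the prefactor that it leaves undetermined. To our knowledge, this prefactor has not been computed before, even heuristically. The mean degree is arbitrary, so the graph may have a giant component. We first fix the notation, then state the results for the Laplace functional and for the tails, and finally check the formula on solvable cases. Complete proofs are in the Supplemental Material.

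\emph{Model definitions.---} Let $A$ be the adjacency matrix of a graph on $N$ vertices whose edges are present independently with probability $c/N$. Let $i_A(x)$ be the fraction of its eigenvalues below $x$. For a real source $\mu\in C_c^\infty(\mathbb R)$, put
\begin{equation}
H(A)=-N\int dx\,\mu(x)\,i_A(x),\qquad Z_N[\mu]=\big\langle e^{H(A)}\big\rangle .
\end{equation}
The functional studied in Ref.~\cite{GP} is $-N^{-1}\ln Z_N[\mu]$.

Write $z=x+i\eta$ with $\eta>0$. Choose an almost analytic extension $\tilde\mu$ of $\mu$, that is, a smooth compactly supported extension that vanishes for $\eta\ge1$ and satisfies $\bar\partial\tilde\mu=O(\eta^k)$ for every $k$ \cite{DS}. Set $dm=(2/\pi)\,\bar\partial\tilde\mu\,d^2z$ on the upper half-plane. If $h$ is holomorphic there and grows at most like a power of $1/\eta$, Stokes' theorem gives
\begin{equation}
I[h]:=\lim_{\eta\to0^+}\frac1\pi\int dx\,\mu(x)\im h(x+i\eta)=\re\int h\,dm .
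\label{eq:I}
\end{equation}
In particular, $H(A)=I[\Tr\ln(A-z)]$. Let $\varepsilon=\int|\mu|\,dx$ and $m_k=\int\eta^{-k}\,d|m|<\infty$. Our hypothesis is
\begin{equation}
ce^{\varepsilon}(1+ce^{\varepsilon})\,m_8\le\delta_0 ,
\label{eq:small}
\end{equation}
where $\delta_0>0$ is an absolute constant. For any $c$ and any $\phi\in C_c^\infty$, it holds for $\mu=\beta\phi$ with $|\beta|$ small enough.

A \emph{message} is a holomorphic function $\Delta$ on the upper half-plane with $\im\Delta\ge\eta|\Delta|^2$. Diagonal resolvent entries are messages. Messages form a convex set $\cM$, compact for locally uniform convergence. Define
\begin{equation}
V(\Delta)=e^{-I[\ln\Delta]},\qquad K(\Delta,\Delta')=e^{I[\ln(1-\Delta\Delta')]} .
\end{equation}
Given a law $\rho$ on $\cM$, let $k$ be Poisson with mean $c$, let $\Delta_1,\dots,\Delta_k$ be independent with law $\rho$, and put $\Delta=-(z+\Delta_1+\dots+\Delta_k)^{-1}$. The cavity map $\Phi$ is defined on test functions $a$ by
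\begin{equation}
\Phi(\rho)(a)=\frac{\E[V(\Delta)a(\Delta)]}{\mathcal Z(\rho)},\qquad \mathcal Z(\rho)=\E V(\Delta).
\end{equation}
For a fixed point $w=\Phi(w)$, set
\begin{equation}
\kappa=\iint K\,dw\,dw,\qquad F[\mu]=\frac c2(\kappa-1)-\ln\mathcal Z(w).
\label{eq:F}
\end{equation}
These are the saddle equation and the functional of Ref.~\cite{GP} at vanishing regularizer. The messages used there are the complex conjugates of ours, and the term $\frac12\int\mu$ is absorbed in $V$.

\emph{Computing the prefactor.---} Place independent messages of law $w$ on the vertices $0,\dots,\ell$ of a path. Let $\mathsf D$ be the diagonal matrix of these messages and $\mathsf A$ the adjacency matrix of the path. Denote by $\alpha$, $\omega$ and $\gamma$ the entries $(0,0)$, $(\ell,\ell)$ and $(0,\ell)$ of $(1+\mathsf{DA})^{-1}\mathsf D$. Define
\begin{equation}
\ch{X}{\ell}=c^\ell\,\E\big[e^{I[\ln\det(1+\mathsf{DA})]}X\big],\qquad P_\ell=\ch{1}{\ell},
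\end{equation}
where the logarithm is the branch vanishing at $\mathsf D=0$. For $\ell\ge3$, define $O_\ell$ like $P_\ell$, with the path replaced by a ring of $\ell$ vertices. Introduce the coefficients $d_\ell$ and the functions $J_\ell$ by
\begin{equation}
\sum_{\ell\ge1}d_\ell t^\ell=\sum_{\ell\ge3}\frac{O_\ell}{\ell}\,t^\ell-\ln\sum_{\ell\ge0}P_\ell t^\ell,
\qquad
J_\ell(z)=\frac{2c}{\ell}\,\Big\langle\!\!\Big\langle\frac{K(\alpha,\omega)\,\gamma(z)}{1-\alpha(z)\omega(z)}\Big\rangle\!\!\Big\rangle_{\ell-1}.
\label{eq:d}
\end{equation}
The term $I[J_\ell]$ is the part of $O_\ell/\ell$ that is linear in the propagator $\gamma$ around the ring. Only this part of the loop series needs to be resummed.

\medskip
\noindent\textbf{Theorem 1.} \emph{Let $c>0$ and $\mu\in C_c^\infty(\mathbb R)$ satisfy \eqref{eq:small}.}

\emph{(a) The map $\Phi$ has exactly one fixed point $w$. Its iterates converge to $w$ from every initial law.}

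\emph{(b) The series $\sum_\ell J_\ell(z)$ converges for large $\eta$. It extends to a holomorphic function $J$ on the upper half-plane, growing at most like a power of $1/\eta$. Moreover, $\sum_\ell\ell\,|d_\ell-I[J_\ell]|<\infty$.}

\emph{(c) As $N\to\infty$,}
\begin{equation}
Z_N[\mu]=\big(1+o(1)\big)\,e^{\Gamma[\mu]}\,e^{-NF[\mu]},
\label{eq:main}
\end{equation}
\emph{where}
\begin{equation}
\Gamma[\mu]=\frac c2+\frac{c^2}4(2\kappa-1)+\frac12I[J]+\frac12\sum_{\ell\ge1}\big(d_\ell-I[J_\ell]\big).
\label{eq:Gamma}
\end{equation}
\emph{For the sources $\beta\mu$ with $|\beta|\le1$, the error is uniform in $\beta$ and $\Gamma[\beta\mu]$ is continuous.}
\medskip

Thus the replica formula has error $O(1/N)$, with no term of order $(\ln N)/N$, and the coefficient of $1/N$ is determined by $w$ alone.

Now consider a projection $g_A=\int dx\,\phi(x)\,i_A(x)$. If $\phi$ is even, $g_A$ has the same value on all forests, so we exclude this case.

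\medskip
\noindent\textbf{Theorem 2.} \emph{Let $c>0$, let $\phi\in C_c^\infty(\mathbb R)$ be real and not even, and let $\beta_0>0$ be such that $\beta_0\phi$ satisfies \eqref{eq:small}. Then $f(\beta)=F[\beta\phi]$ is of class $C^2$ on $(-\beta_0,\beta_0)$, with $f''<0$. Fix $0<|\beta|<\beta_0$, and put $u=f'(\beta)$ and $\psi(u)=f(\beta)-\beta u$. Then}
\begin{equation}
\mathbb P\big[\beta(g_A-u)\le0\big]=\big(1+o(1)\big)\,\frac{e^{\Gamma[\beta\phi]}}{|\beta|\sqrt{2\pi N|f''(\beta)|}}\;e^{-N\psi(u)} .
\label{eq:tail}
\end{equation}

Positive $\beta$ gives the lower tail and negative $\beta$ the upper tail. The function $\psi$ is the candidate rate function of Ref.~\cite{GP}. Equation~\eqref{eq:tail} has the form that Bahadur and Rao found for independent sums \cite{BR}, with the additional factor $e^\Gamma$.

\emph{Comparison with solvable cases.---} If $ce^\varepsilon<1$, the chain weights decay geometrically. The terms containing $J$ then cancel, and
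\begin{equation}
\Gamma=\frac c2+\frac{c^2}4(2\kappa-1)+\sum_{\ell\ge3}\frac{O_\ell}{2\ell}-\frac12\ln\sum_{\ell\ge0}P_\ell .
\end{equation}
At $\mu=0$ and any $c$, the series in \eqref{eq:d} equals $-ct-c^2t^2/2$, so $\Gamma=0$ as it must. To first order in $\mu$, the coefficients $d_\ell$ have the closed-minus-open chain structure of Ref.~\cite{Ferrari}.

Two weights outside our class, for which we set $J=0$, provide checks on the algebra. A weight $\kappa$ per edge gives $P_\ell=O_\ell=(c\kappa)^\ell$. Then $\Gamma=-c(\kappa-1)/2-c^2(\kappa-1)^2/4$, which matches the expansion of $[1+c(\kappa-1)/N]^{N(N-1)/2}$. A small extra weight $1+y>1$ per isolated vertex gives $O_\ell=[c(1-s)]^\ell$ and $P_\ell=(1-s)[c(1-s)]^\ell$ for $\ell\geq 1$, where $s/(1-s)=ye^{-c(1-s)}$. Hence
\begin{equation}
\Gamma=\frac{cs}2-\frac{c^2s(2-s)}4-\frac12\ln\big[1-cs(1-s)\big].
\end{equation}
Laplace's method gives the same constant for the exact sum $\sum_k\binom Nk y^k(1-c/N)^{k(N-k)+k(k-1)/2}$.

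\emph{Concluding remarks.---} For small smooth sources, the replica prediction is exact, and it can be completed to an asymptotic formula for the probabilities themselves. The theorems cover Fourier modes with a smooth cutoff and smoothed eigenvalue counts, at any mean degree. They do not cover the sharply truncated modes plotted in Ref.~\cite{GP}, unsmoothed counts, or sources beyond the threshold \eqref{eq:small}. We also give no rate for the error in \eqref{eq:main}. It would be interesting to know whether $\Gamma$ develops a singularity as the source grows.

\newpage
\setcounter{equation}{0}
\setcounter{section}{0}
\setcounter{secnumdepth}{3}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thesection}{S\arabic{section}}

\begin{center}\textbf{\large Supplemental Material}\end{center}

This supplement contains:
\begin{enumerate}
\item Deterministic resolvent estimates.
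\item The proof that the cavity equation has a unique, stable solution.
\item The local structure of a tilted two-block ensemble.
\item The limiting covariance of its messages.
\item The interpolation that proves Theorem 1.
\item The local limit theorem that proves Theorem 2.
\end{enumerate}
Constants $C$ may depend on $c$, $\mu$ and the test functions, but not on the size of the graph or on $z$. Unless stated otherwise, $\eta\le1$.

\section{Resolvent estimates}
\label{sec:res}

Let $G=(A-z)^{-1}$ for a graph on $n$ vertices, and put $\Delta_u=G_{uu}$. A superscript $(O)$ indicates that the vertices of $O$ have been deleted. The change in a quantity upon adding an edge $e$ is denoted by $D_e$.

Every principal block $X$ of $G$ lies in the convex set
\[
\mathcal D=\{X=X^{\mathsf T}:\ \im X\ge\eta X^*X\}=\{X=X^{\mathsf T}:\ \|X-i/2\eta\|\le1/2\eta\},
\]
and so does its diagonal part. Adding a real symmetric matrix $B$ to this block of $A$ replaces $X$ by $X_B=(1+XB)^{-1}X$ and changes $H$ by $I[\ln\det(1+XB)]$. The map $X\mapsto X_B$ preserves $\mathcal D$, because for invertible $X$ the defining condition reads $\im(-X^{-1})\ge\eta$. Since $(1+XB)^{-1}=1-X_BB$, the $k$th derivative of $\ln\det(1+XB)$ on $\mathcal D$ is $O(\eta^{-k})$ for fixed $B$ and $k\geq1$.

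An edge is a positive rank-one matrix plus a negative one, so in that case $|\im\ln\det(1+XB)|\le\pi$. Together with interlacing, this gives
\begin{equation}
|D_eH|,\quad|H(A)-H(A^{(o)})|,\quad|\ln K|,\quad|\ln V|\ \le\ \varepsilon .
\label{eq:eps}
\end{equation}
The Ward identity and the Schur formula give
\begin{equation}
\sum_v|G_{ov}|^2=\frac{\im\Delta_o}{\eta}\le\frac1{\eta^2},\qquad
\Delta_v-\Delta_v^{(o)}=\frac{G_{ov}^2}{G_{oo}},\qquad
\sum_v\frac{|G_{ov}|^2}{|G_{oo}|}\le\frac1\eta .
\label{eq:ward}
\end{equation}
For an absent edge $e'=\{u',v'\}$, put $q_u^2=|G_{uu'}|^2+|G_{uv'}|^2$. The resolvent identity gives $|D_{e'}G_{uv}|\le2\eta^{-1}q_uq_v$, and $\sum_uq_u^2\le2\eta^{-2}$. For $e=\{u,v\}$ we get $|D_{e'}D_eH|\le C_0\int\eta^{-2}(q_u^2+q_v^2)\,d|m|$. Hence, for every graph,
\begin{equation}
\sum_u|D_{e'}\Delta_u|\le4\eta^{-3},\qquad \sum_{e}|D_{e'}D_eH|\le C_0\,n\,m_4 ,
\label{eq:second}
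\end{equation}
where $C_0$ denotes absolute constants.

Attaching a message $\Delta'$ to $\Delta$ produces the message $\Delta\circ\Delta'=\Delta/(1-\Delta\Delta')$. We have
\begin{equation}
V(\Delta\circ\Delta')=V(\Delta)K(\Delta,\Delta'),\qquad
|1-\Delta\Delta'|^{-1}=|1+\Delta'\,(\Delta\circ\Delta')|\le1+\eta^{-2}.
\label{eq:cocycle}
\end{equation}

A \emph{modulus} of a function $a:\cM\to\mathbb C$ is a positive measure $\xi$ on $\{0<\eta\le1\}$ such that $|a(\Delta)-a(\Delta')|\le\int|\Delta-\Delta'|\,d\xi$. Let $\|a\|_k$ be the infimum of $\int\eta^{-k}d\xi$ over moduli. Then $\osc a:=\sup|a(\Delta)-a(\Delta')|\le\|a\|_1$.

A \emph{monomial} is a finite product of functions $2\eta_r\Delta(z_r)-i$, with $\eta_r\le1$, and of their conjugates. It is bounded by $1$ and has the modulus $\sum_r2\eta_r\delta_{z_r}$. Put $|a|_k=\sum_r2\eta_r^{1-k}\ge\|a\|_k$. By the Stone--Weierstrass theorem, monomials span a dense subspace of $C(\cM)$.

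Call a function of two messages \emph{separable} if it equals $\int a(\Delta)b(\Delta')\,d\Pi(a,b)$, where $a,b$ are monomials and
\[
\int(1+|a|_k)(1+|b|_k)\,d|\Pi|<\infty\qquad\text{for all }k.
\]
These weights are submultiplicative, so products and exponentials of separable functions are separable.

\medskip
\noindent\textbf{Lemma 1.} \emph{The kernel $K$ is separable, and so is $K(\Delta,\Delta')\,a(\Delta\circ\Delta')$ for each monomial $a$. For every $z$ in the upper half-plane, $K/(1-\Delta(z)\Delta'(z))$ is a superposition of products $a(\Delta)b(\Delta')$ with $|a|,|b|\le1$. Its total mass is locally bounded in $z$, and is at most $C\eta^{-C}$ for $\eta\le1$.}

\emph{Proof.} The variables $2\eta\Delta(z)-i$ and $2\eta\Delta'(z)-i$ range over the closed unit bidisc. By \eqref{eq:cocycle}, $|1-\Delta\Delta'|\ge\eta^2/4$ on the bidisc of radius $1+\eta^4/5$. There, $\ln(1-\Delta\Delta')$, $(1-\Delta\Delta')^{-1}$ and $\Delta\circ\Delta'$ are holomorphic and bounded by a power of $1/\eta$. By Cauchy's estimates, their Taylor coefficients satisfy $\sum(1+p)(1+q)|c_{pq}|\le C\eta^{-C}$. All $m_k$ are finite, so $\ln K$ is separable. Products and exponentials give the claims. For $\eta>1$ the same expansion converges locally uniformly in $z$. $\square$

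\medskip
The exponential series also shows that, for the source $\beta\mu$, these representations depend continuously on $\beta$ in the weighted norms.

\section{Uniqueness and stability of the cavity solution}
\label{sec:cav}

For a law $\rho$ on $\cM$, define
\[
(L_\rho a)(\Delta')=c\int\rho(d\Delta)\,K(\Delta,\Delta')\,\big[a(\Delta\circ\Delta')-\rho(a)\big].
\]
Differentiating the Poisson average and using \eqref{eq:cocycle}, we find for a path of laws $\rho_s$ that
\begin{equation}
\frac d{ds}\Phi(\rho_s)(a)=\dot\rho_s\big(L_{\Phi(\rho_s)}a\big).
\label{eq:dPhi}
\end{equation}

\noindent\textbf{Lemma 2.} \emph{Suppose that $\rho_j=\Phi(\rho_{j+1})$ and $a_{j+1}=L_{\rho_j}a_j$ for $0\le j<M$. Then, with constants independent of $M$ and of the laws,}
\begin{equation}
\sum_{j=0}^M\|a_j\|_k\le C_k\|a_0\|_{k+6}\quad(k\ge1),\qquad \|a_M\|_1\le\frac{C\|a_0\|_{13}}{M+1}.
\label{eq:summable}
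\end{equation}

\emph{Proof.} Fix $z$. Define functions on $\cM$ by $T_{ii}=1$ and
\[
T_{i,j+1}(\Delta')=c\int\rho_j(d\Delta)\,K(\Delta,\Delta')\,|(\Delta\circ\Delta')(z)|^2\,T_{ij}(\Delta\circ\Delta').
\]
Put $\theta_{ij}=\rho_j(|\Delta|^2T_{ij})$. In the definition of $\Phi$ we have $\im\Delta=|\Delta|^2(\eta+\sum_r\im\Delta_r)$. The Poisson (Mecke) formula and \eqref{eq:cocycle} therefore give
\begin{equation}
\rho_j(T_{ij}\im\Delta)=\eta\,\theta_{ij}+\rho_{j+1}(T_{i,j+1}\im\Delta).
\label{eq:wardtree}
\end{equation}
Summing over $j$ yields $\sum_j\theta_{ij}\le\eta^{-2}$.

Unrolling the recursion shows that $T_{i,j+1}(\Delta')$ is a weighted average of $|\gamma|^2$ over a chain with vertices $i,\dots,j$, with $\Delta'$ attached at its last vertex. Compared with $\Delta'=0$, the attachment multiplies the weight by $K(\omega,\Delta')$ and multiplies $\gamma$ by $(1-\omega\Delta')^{-1}$. Since $T_{i,j+1}(0)=c\theta_{ij}$, we get $\sup T_{i,j+1}\le4ce^\varepsilon\eta^{-4}\theta_{ij}$. Thus
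\begin{equation}
\sum_{j=i}^M\sup T_{ij}\le(1+4ce^\varepsilon)\,\eta^{-6}.
\label{eq:T}
\end{equation}

Along a smooth curve $\Delta'_s$ in $\cM$, the velocity of $\Delta\circ\Delta'_s$ is $(\Delta\circ\Delta'_s)^2\dot\Delta'_s$. Also, $|\dot K|\le e^\varepsilon\int\eta^{-1}|\dot\Delta'_s|\,d|m|$. Let $\xi$ be a modulus of $a_0$. By induction on $j$, along any smooth curve and for almost every $s$,
\[
\Big|\frac{d}{ds}a_j(\Delta_s)\Big|\le\int|\dot\Delta_s|\Big[T_{0j}(\Delta_s)\,d\xi+ce^\varepsilon\sum_{i<j}\osc(a_i)\,T_{i+1,j}(\Delta_s)\,\eta^{-1}d|m|\Big].
\]
Since $\cM$ is convex, this gives a modulus for $a_j$. Summing with \eqref{eq:T}, we obtain
\[
\sum_j\|a_j\|_k\le(1+4ce^\varepsilon)\Big[\|a_0\|_{k+6}+ce^\varepsilon m_{k+7}\sum_i\osc a_i\Big].
\]
For $k=1$, the coefficient of $\sum_i\osc a_i$ is at most $1/2$ by \eqref{eq:small}. This bounds $\sum_i\osc a_i$ by $C\|a_0\|_7$, and the first claim follows for all $k$. Restarting the sequence at $j$ gives $\|a_M\|_1\le C\|a_j\|_7$. Averaging over $j$ proves the second claim. $\square$

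\medskip
Interpolate linearly between two laws $\rho$ and $\rho'$, and apply \eqref{eq:dPhi} $M$ times. Lemma 2 gives
\[
|\Phi^M(\rho)(a)-\Phi^M(\rho')(a)|\le C\|a\|_{13}/(M+1).
\]
Taking $\rho'=\Phi^{M'}(\rho)$ shows that the iterates converge, and the limit does not depend on $\rho$. The map $\Phi$ is weakly continuous, so this limit is its unique fixed point. This proves Theorem 1(a).

From now on we write $L=L_w$. If all $\rho_j$ equal $w$, then $\theta_{0\ell}=\ch{|\gamma|^2}{\ell}$. Equations~\eqref{eq:wardtree} and \eqref{eq:T} then give
\begin{equation}
\sum_{\ell\ge0}\ch{|\gamma(z)|^2}{\ell}=\frac{w(\im\Delta(z))}{\eta}.
\label{eq:wardchain}
\end{equation}

\section{The tilted two-block ensemble}
\label{sec:block}

We use the interpolation between one system and two of Refs.~\cite{GT,BGT}, but we will evaluate its remainder exactly. Let $n$ be even. Give half of the vertices the label $\sigma_u=1$ and the others $\sigma_u=-1$. Draw the edges independently with probabilities
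\[
p_{uv}=\frac cn\,(1+t\sigma_u\sigma_v),\qquad 0\le t\le1 .
\]
Let $Z(t)$ be the average of $e^H$. From now on, $\E$ refers to the law reweighted by $e^H/Z(t)$.

In what follows, $c$, $t$ and $\mu$ may be replaced by sequences $c_n\to c$, $t_n\to t$ and $\beta_n\mu$, where $\beta_n\to\beta\in[-1,1]$. The limiting objects then refer to $\beta\mu$, and we suppress the subscripts. Convergence along all such sequences implies uniform convergence in $(t,\beta)$ to a continuous limit.

By \eqref{eq:eps}, an edge $e$ has conditional probability at most $p_ee^\varepsilon$ given all other edges. The graph is therefore stochastically dominated by an Erd\H{o}s--R\'enyi graph of mean degree $2ce^\varepsilon$. In particular, the size of a ball of fixed radius has bounded moments, and the ball is a tree with probability tending to one.

\medskip
\noindent\textbf{Lemma 3.} \emph{For large $n$ and any function $Y$ of the graph, $\Var Y\le Cn^{-1}\,\E\sum_{e\notin A}|D_eY|^2$.}

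\emph{Proof.} We use path coupling \cite{BD}; see Ref.~\cite{GN} for a similar inequality for dense graphs. Delete each edge at rate $1$, and add each absent edge at rate
\[
r_e=\frac{p_e}{1-p_e}\,e^{D_eH}\le\frac{4ce^\varepsilon}{n}.
\]
This chain is reversible for the tilted law. Couple two copies that differ by one edge $e'$. The discrepancy disappears at rate at least $1$. New discrepancies appear at rate at most
\[
\sum_e|D_{e'}r_e|\le4ce^\varepsilon C_0m_4\le\tfrac12,
\]
by \eqref{eq:second} and \eqref{eq:small}. So in time $s$ the semigroup contracts Lipschitz constants for the Hamming distance by $e^{-s/2}$. Applying this to eigenfunctions shows that the spectral gap is at least $1/2$. The Dirichlet form is $\E\sum_{e\notin A}r_e|D_eY|^2$, and the claim follows. $\square$

\medskip
Define the fluctuation field
\[
\nu(a)=n^{-1/2}\sum_u\sigma_ua(\Delta_u).
\]
Exchanging the two blocks shows that $\E\nu(a)=0$ exactly, so no bias has to be estimated. By \eqref{eq:second}, $|D_e\nu(a)|\le4n^{-1/2}\|a\|_3$. Lemma 3, applied to $\nu(a)$ and then to $|\nu(a)|^2$, gives
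\begin{equation}
\E|\nu(a)|^4\le C\|a\|_3^4 .
\label{eq:fourth}
\end{equation}

\noindent\textbf{Lemma 4.} \emph{Let $O$ consist of one or two vertices, and let $o\in O$. Let $\rho_o$ be the probability measure proportional to $\sum_{v\notin O}(1+t\sigma_o\sigma_v)\delta_{\Delta_v^{(O)}}$. For a monomial $a$ with modulus $\xi$,}
\begin{equation}
\big|\E[a(\Delta_o)\,|\,A^{(O)}]-\Phi(\rho_o)(a)\big|\le\frac Cn+\frac C{n^2}\int\eta^{-2}\sum_{u,v}|G^{(O)}_{uv}|\;d(\xi+|m|).
\label{eq:step}
\end{equation}
\emph{The empirical law of the messages in each block converges to $w$ in probability, and so does $\rho_o$.}

\emph{Proof.} Given $A^{(O)}$, the edges at $O$ have their Bernoulli law reweighted by $e^{H(A)-H(A^{(O)})}\in[e^{-2\varepsilon},e^{2\varepsilon}]$. At a cost $O(1/n)$, we may assume that the vertices of $O$ are not adjacent and have no common neighbor. The block of $G$ on $O$ is then $-(z+\Sigma)^{-1}$, and the weight is $e^{I[\Tr\ln(-z-\Sigma)]}$, where
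\[
\Sigma_{oo'}=\sum_{u\sim o,\ v\sim o'}G^{(O)}_{uv}.
\]
Discard the terms with $u\ne v$. We have $\im\Sigma\ge0$ before and after. So the block and the logarithm change by at most $C\eta^{-2}$ times the sum of the absolute values of the discarded terms. Each such term is present with probability $O(n^{-2})$. The weight is now a product of factors $V$, one for each vertex of $O$. Replacing the Bernoulli variables by Poisson variables costs $O(1/n)$. This proves \eqref{eq:step}.

By \eqref{eq:ward}, the right side of \eqref{eq:step} is $O(n^{-1/2})$. Let $\bar\rho$ be the law of $\Delta_o$, which is the same for all vertices. By Lemma 3 and \eqref{eq:second}, the average of a monomial over either block has variance $O(1/n)$. Deleting $O$ changes that average by $O(1/n)$. Thus $\rho_o-\bar\rho\to0$ weakly in probability, and \eqref{eq:step} gives $\bar\rho-\Phi(\bar\rho)\to0$. Every limit point of $\bar\rho$ is therefore the unique fixed point $w$. $\square$

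\medskip
\noindent\textbf{Lemma 5.} \emph{Let $X_{uv}=X(\Delta_u,\Delta_v,G_{uv})$, where $X$ is bounded and almost surely continuous at $(\alpha,\omega,\gamma)$. Let $d$ denote graph distance. For each $\ell\ge0$,}
\begin{equation}
\E\,\frac1n\sum_{d(u,v)=\ell}\sigma_u\sigma_vX_{uv}\to t^\ell\ch X\ell .
\label{eq:chain}
\end{equation}
\emph{The same holds without the signs and without the factor $t^\ell$. Moreover, for each $z$,}
\begin{equation}
\lim_{R\to\infty}\limsup_{n\to\infty}\ \E\sum_{v:\,d(o,v)>R}|G_{ov}|^2=0 .
\label{eq:tailG}
\end{equation}

\emph{Proof.} By domination, we may sum over paths of length $\ell$ instead of pairs at distance $\ell$. For a given path $\mathsf p$ and any function $Y$,
\[
\E[1_{\mathsf p\subset A}\,Y(A)]=\prod_{e\in\mathsf p}\frac{p_e}{1-p_e}\ \E\big[1_{\mathsf p\cap A=\emptyset}\,e^{H(A+\mathsf p)-H(A)}\,Y(A+\mathsf p)\big].
\]
In our case, the weight and the observable on the right depend only on the block of $G$ on the vertices of $\mathsf p$. Choose these vertices uniformly at random. The edges of $\mathsf p$ are then absent with probability tending to one. By \eqref{eq:ward}, the off-diagonal entries of the block tend to zero. By Lemma 4, the diagonal entries become independent with law $w$, independently of the labels. Finally, the average of $\sigma_0\sigma_\ell\prod_r(1+t\sigma_{r-1}\sigma_r)$ over the labels is $t^\ell$, and it is $1$ without $\sigma_0\sigma_\ell$. This proves \eqref{eq:chain}.

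By \eqref{eq:ward}, $\E\sum_v|G_{ov}|^2\to w(\im\Delta)/\eta$. Subtracting the terms with $d(o,v)\le R$ and using \eqref{eq:wardchain} proves \eqref{eq:tailG}. $\square$

\medskip
Splitting the sum at distance $R$ and applying the Cauchy--Schwarz inequality, we deduce that $\E(\sum_v|G_{ov}|)^2=o(n)$. Suppose that $O$ contains one vertex of each label. Then the law of $A^{(O)}$ has bounded density with respect to the tilted ensemble on $n-2$ vertices with the same edge probabilities. By dominated convergence in $z$,
\begin{equation}
\text{the right side of \eqref{eq:step} is }o(n^{-1/2})\text{ in }L^2 .
\label{eq:L2}
\end{equation}

\section{Covariance of the messages}
\label{sec:cov}

On a chain, put $\omega^\circ=\omega-\gamma^2/\alpha$. For $\ell\ge1$ this is the last diagonal entry after deletion of vertex $0$, and for $\ell=0$ it is zero. Define
\[
S_t(a,b)=\sum_{\ell\ge0}t^\ell\,\ch{[a(\alpha)-w(a)]\,[b(\omega)-b(\omega^\circ)]}{\ell},\qquad
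Q_t(a,b)=\sum_{j\ge0}t^jS_t(L^ja,b).
\]
By \eqref{eq:ward} and Lemma 5, $\sum_\ell\ch{|b(\omega)-b(\omega^\circ)|}{\ell}\le\|b\|_1$. By Lemma 2, $Q_t(a,b)$ is therefore a power series in $t$ whose coefficients have absolute sum at most $C\|a\|_7\|b\|_1$.

\medskip
\noindent\textbf{Lemma 6.} \emph{For monomials $a$ and $b$, $Q^{(n)}(a,b):=\E[\nu(a)\nu(b)]$ converges to $Q_t(a,b)$.}

\emph{Proof.} Take $O=\{o,o'\}$ with $\sigma_o=1$ and $\sigma_{o'}=-1$. Put $\tilde a=a-w(a)$ and $Y=\sqrt n\,\nu(b)$. Let $Y^{(o)}$ and $Y^{(O)}$ be the same sum computed after the indicated deletions. By \eqref{eq:ward}, each deletion changes $Y$ by $O(1)$. Exchangeability within the blocks gives
\[
Q^{(n)}(a,b)=\tfrac12\,\E\big[(\tilde a(\Delta_o)-\tilde a(\Delta_{o'}))\,Y\big].
\]
We split $Y$ into $Y-Y^{(O)}$ and $Y^{(O)}$.

\emph{First part.} The difference $Y^{(o)}-Y^{(O)}$ is a bounded function of $A^{(o)}$. By Lemma 4, $\E[\tilde a(\Delta_o)|A^{(o)}]\to0$ in probability. Hence
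\[
\E[\tilde a(\Delta_o)(Y-Y^{(O)})]=\E[\tilde a(\Delta_o)(Y-Y^{(o)})]+o(1).
\]
The vertices within distance $R$ of $o$ are handled by \eqref{eq:chain}. The others contribute at most
\[
C\,\E\int d\xi\sum_{d(o,v)>R}\frac{|G_{ov}|^2}{|G_{oo}|},
\]
where $\xi$ is the modulus of $b$. The sum is at most $1/\eta$, and $1/|G_{oo}|$ is tight because $w$ gives no mass to the zero message. By \eqref{eq:tailG}, this contribution vanishes as $n\to\infty$ and then $R\to\infty$. So the limit is $S_t(a,b)$. The vertex $o'$ gives $-S_t(a,b)$ in the same way, and the first part contributes $S_t(a,b)$ in total.

\emph{Second part.} We have $\|Y^{(O)}\|_{L^2}=O(\sqrt n)$. By \eqref{eq:L2}, we may replace $a(\Delta_o)-a(\Delta_{o'})$ by $\Phi(\rho_1)(a)-\Phi(\rho_{-1})(a)$ with an error $o(1)$, where
\[
\rho_s=\frac1{n-2}\sum_{v\notin O}(1+st\sigma_v)\,\delta_{\Delta_v^{(O)}} .
\]
By \eqref{eq:dPhi} and \eqref{eq:ward}, the second part equals
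\[
\frac t2\int_{-1}^1ds\ \E\big[\nu(L_{\Phi(\rho_s)}a)\,\nu(b)\big]+o(1).
\]
By Lemma 1, $L_\rho a$ is a superposition of fixed monomials, with coefficients that are bounded and weakly continuous in $\rho$. Also $\Phi(\rho_s)\to w$ in probability. The bound \eqref{eq:fourth} and dominated convergence allow us to replace $L_{\Phi(\rho_s)}$ by $L$. We conclude that
\begin{equation}
Q^{(n)}(a,b)=S_t(a,b)+t\,Q^{(n)}(La,b)+o(1).
\label{eq:dyson}
\end{equation}

\emph{Iteration.} We claim that for every $M$ and all monomials $a,b$,
\[
Q^{(n)}(a,b)=\sum_{j<M}t^jS_t(L^ja,b)+t^MQ^{(n)}(L^Ma,b)+o(1).
\]
Suppose this holds for some $M$. Each term is bounded by $C\|a\|_9\|b\|_3$, so by dominated convergence the claim extends to $La$, which is a superposition of monomials. Inserting it in \eqref{eq:dyson} gives the claim for $M+1$. Finally, $|Q^{(n)}(L^Ma,b)|\le C\|L^Ma\|_3\|b\|_3$, which tends to zero uniformly in $n$ by Lemma 2. $\square$

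\medskip
By separability, Lemma 6 extends to the kernel $K=\int a\otimes b\,d\Pi$:
\begin{equation}
\E\,\frac1n\sum_{u,v}\sigma_u\sigma_vK(\Delta_u,\Delta_v)\to Q_t(K):=\int Q_t(a,b)\,d\Pi .
\label{eq:QK}
\end{equation}

We now compute $Q_t(K)$ for small $t$, where all the following series converge geometrically. Put
\[
U_t(a,b)=\sum_\ell t^\ell\ch{a(\alpha)b(\omega)}\ell,\qquad P(t)=\sum_\ell P_\ell t^\ell .
\]
Integrating out vertex $0$ gives $\ch{\tilde a(\alpha)b(\omega^\circ)}\ell=\ch{(La)(\alpha)b(\omega)}{\ell-1}$ for $\ell\ge1$. Hence
\[
S_t(a,b)=U_t(a-tLa,b)-w(a)\,U_t(1,b).
\]
The sum defining $Q_t$ telescopes to $U_t(a,b)$ minus a multiple of $U_t(1,b)$. The condition $Q_t(a,1)=0$ fixes this multiple, so
\[
Q_t(a,b)=U_t(a,b)-\frac{U_t(a,1)\,U_t(1,b)}{P(t)} .
\]
The kernel $K$ joins chains of lengths $\ell$ and $\ell'$ into a chain of length $\ell+\ell'+1$. Therefore
\begin{equation}
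Q_t(K)=\sum_{\ell\ge0}t^\ell\ch{K(\alpha,\omega)}\ell-\frac{P'(t)}{c\,P(t)}\qquad(t\text{ small}).
\label{eq:Qsmall}
\end{equation}

\section{Computing the exponent and the prefactor}
\label{sec:sum}

Put $K^\circ_{uv}=e^{D_{uv}H}$ if $d(u,v)\ge2$, and $K^\circ_{uv}=1$ otherwise. Direct differentiation gives
\begin{equation}
\frac{\partial\ln Z}{\partial p_{uv}}=\frac{\E K^\circ_{uv}-1}{1-p_{uv}} .
\label{eq:dp}
\end{equation}
For fixed $u\ne v$, the proof of Lemma 5 shows that $\E K^\circ_{uv}\to\kappa$.

\emph{The exponent.} We compare successive sizes, as in Ref.~\cite{ASS}. Take $t=0$, and write $Z_n(p)$ for the average of $e^H$ at edge probability $p$. The computation in Lemma 4 gives
\[
\frac{Z_n(c/n)}{Z_{n-2}(c/n)}\to\mathcal Z(w)^2 .
\]
Integrating \eqref{eq:dp} in $p$ gives
\[
\ln Z_{n-2}\Big(\frac cn\Big)-\ln Z_{n-2}\Big(\frac c{n-2}\Big)\to-c(\kappa-1).
\]
Adding the two increments and summing over even $n$ yields
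\begin{equation}
n^{-1}\ln Z_n[\mu]\to-F[\mu]\qquad(n\text{ even}).
\label{eq:exponent}
\end{equation}

\emph{The sum rule.} Now take $n=2N$. Then $Z(0)=Z_{2N}[\mu]$. At $t=1$ the blocks are independent, so $Z(1)=Z_N[\mu]^2$. Expand $(1-p_{uv})^{-1}$ in \eqref{eq:dp} and use $\sum_u\sigma_u=0$. This gives
\begin{equation}
\frac{d\ln Z}{dt}=\frac c{2n}\sum_{u,v}\sigma_u\sigma_v\,\E K^\circ_{uv}+\frac{c^2t}2(\kappa-1)+o(1).
\label{eq:sumrule}
\end{equation}
For $d(u,v)\ge2$ we have $K^\circ_{uv}=\exp I\big[\ln\big((1+G_{uv})^2-\Delta_u\Delta_v\big)\big]$. For all pairs, define $R_{uv}$ by
\[
K^\circ_{uv}=K(\Delta_u,\Delta_v)+I[\Lambda_{uv}]+R_{uv},\qquad
\Lambda_{uv}(z)=\frac{2K(\Delta_u,\Delta_v)\,G_{uv}(z)}{1-\Delta_u(z)\Delta_v(z)} .
\]
The first term is handled by \eqref{eq:QK}.

The remainder $R_{uv}$ is bounded. For $d(u,v)\ge2$, Taylor's formula on the segment joining the $2\times2$ block to its diagonal part gives $|R_{uv}|\le C\int\eta^{-2}|G_{uv}|^2\,d|m|$. By Lemma 5,
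\[
\E\,\frac1n\sum_{u,v}\sigma_u\sigma_vR_{uv}\to\sum_{\ell\ge0}t^\ell\ch R\ell .
\]
The coefficients of this series are absolutely summable by \eqref{eq:wardchain}.

The linear term is controlled by cancellations. Put
\[
J^{(n)}(z,t)=\frac cn\,\E\sum_{u,v}\sigma_u\sigma_v\Lambda_{uv}(z),
\]
which is holomorphic in $z$. If $|a|,|b|\le1$, the operator norm of $G$ gives
\[
\Big|\frac1n\sum_{u,v}\sigma_ua(\Delta_u)\,G_{uv}\,\sigma_vb(\Delta_v)\Big|\le\frac1\eta .
\]
By Lemma 1, $J^{(n)}$ is therefore locally bounded in the upper half-plane, and is at most $C\eta^{-C}$ for $\eta\le1$. Both bounds are uniform in $n$ and $t$.

Iterating $G_{uv}=-G_{uu}\sum_{u'\sim u}G^{(u)}_{u'v}$ bounds $|G_{uv}|$ by the sum of $\eta^{-\ell-1}$ over self-avoiding paths from $u$ to $v$, where $\ell$ is the length of the path. The mean number of such paths of length $\ell$ from a vertex is at most $(2ce^\varepsilon)^\ell$. So for $\eta>2ce^\varepsilon$, Eq.~\eqref{eq:chain} gives
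\[
J^{(n)}(z,t)\to\sum_{\ell\ge1}\ell J_\ell(z)\,t^{\ell-1}.
\]
By Vitali's theorem, $J^{(n)}(z,t)$ converges on the whole upper half-plane to a holomorphic function $J(z,t)$ with the same bounds. Then $J(z)=\int_0^1J(z,t)\,dt$ is the continuation asserted in Theorem 1(b). By dominated convergence, $I[J^{(n)}(\cdot,t)]\to I[J(\cdot,t)]$.

\emph{Identifying the series.} We have $\ch{K^\circ}0=1$, $\ch{K^\circ}1=c\kappa$, and $c\,\ch{K^\circ}{\ell-1}=O_\ell$ for $\ell\ge3$. Together with \eqref{eq:Qsmall}, this gives for small $t$
\begin{equation}
c\,Q_t(K)+c\sum_{\ell\ge0}t^\ell\ch R\ell=c+c^2\kappa t+\sum_{\ell\ge1}\ell\,\big(d_\ell-I[J_\ell]\big)\,t^{\ell-1}.
\end{equation}
The left side is a power series with absolutely summable coefficients. Hence so is the right side, and the identity holds on $[0,1]$. This completes Theorem 1(b).

Integrating \eqref{eq:sumrule} over $t$ now gives
\begin{equation}
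b_N:=2\ln Z_N[\mu]-\ln Z_{2N}[\mu]\to\Gamma[\mu].
\end{equation}
Put $a_N=\ln Z_N[\mu]+NF[\mu]$, so that $b_N=2a_N-a_{2N}$. By \eqref{eq:exponent}, $2^{-j}a_{2^jN}\to0$ as $j\to\infty$. Therefore
\[
a_N=\sum_{j\ge0}2^{-j-1}\,b_{2^jN}\to\Gamma[\mu].
\]
For the sources $\beta\mu$, the convergence of $b_N$ is uniform in $\beta$ with a continuous limit. The same then holds for $a_N$. This proves Theorem 1(c). $\square$

\section{Computing the tail probabilities}
\label{sec:tails}

Put $\Xi(\lambda)=\int_\lambda^\infty\phi$ and $X=Ng_A=\Tr\Xi(A)$. Let $\E_\beta$ refer to the Erd\H{o}s--R\'enyi law reweighted by $e^{-\beta X}$. We apply the preceding sections with $\mu=\beta_0\phi$.

\emph{Central limit theorem.} For real $h\in C_c^\infty$, Eq.~\eqref{eq:I} with $h$ in place of $\mu$ gives $\Tr h(A)=\sum_ua(\Delta_u)$, where $a$ is a superposition of monomials. At $t=1$ and $n=2N$ we have $\E\nu(a)^2=N^{-1}\Var_\beta\Tr h(A)$. By Lemma 6, this converges uniformly in $\beta$.

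Let $h$ be $\Xi$ cut off smoothly at a large scale $R$, so that $\|(\Xi-h)'\|_\infty=O(1/R)$. By Lidskii's inequality, one edge changes $\Tr(\Xi-h)(A)$ by $O(1/R)$. By Lemma 3, the variance of this trace is $O(N/R^2)$. Hence $N^{-1}\Var_\beta X$ converges uniformly to a continuous function $\sigma^2(\beta)$. It follows that $f\in C^2$ and $f''=-\sigma^2$.

Fix $\beta$ and put $u=f'(\beta)$. The uniformity in Theorem 1 gives, for real $s$,
\[
\ln\E_\beta\,e^{-s(X-Nu)/\sqrt N}=-N\Big[f\Big(\beta+\frac s{\sqrt N}\Big)-f(\beta)-\frac{su}{\sqrt N}\Big]+o(1)\to\frac{\sigma^2s^2}2 .
\]
So $(X-Nu)/\sqrt N$ is asymptotically normal with variance $\sigma^2$.

\emph{Absence of a lattice.} For a finite tree $\mathcal T$, let $\tau(\mathcal T)=\Tr[\Xi(A_{\mathcal T})-\Xi(0)]$. Its spectrum is symmetric, so $\tau(\mathcal T)=\sum_{\lambda_j>0}E(\lambda_j)$, where
\[
E(\lambda)=\Xi(\lambda)+\Xi(-\lambda)-2\Xi(0).
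\]
The function $E$ is continuous, vanishes at $0$, and equals a constant $E_\infty$ for large $\lambda$. It is not identically zero, because $\phi$ is not even.

Suppose that $\theta\ne0$ and $\theta\tau(\mathcal T)\in2\pi\mathbb Z$ for all trees. Large stars give $\theta E_\infty\in2\pi\mathbb Z$. Next take a root joined to $j$ leaves and to $r$ vertices, each of the latter carrying $k$ leaves. The positive eigenvalues are $\sqrt k$, with multiplicity $r-1$, and the two positive roots $\lambda_-<\lambda_+$ of
\[
\lambda^4-(j+r+k)\lambda^2+jk=0 .
\]
Since $\lambda_+\ge\sqrt k$, we get $\tau=rE_\infty+E(\lambda_-)$ for large $k$. If $k\to\infty$ with $r/k\to y$, then $\lambda_-^2\to j/(1+y)$, and these limits fill $(0,\infty)$. So $\theta E$ takes values in $2\pi\mathbb Z$. By continuity $E\equiv0$, a contradiction.

\emph{Characteristic function.} Fix a tree $\mathcal T$ with $k\ge2$ vertices, and split the vertex set into two halves. Let $U_i$ be the set of vertices of half $i$ that are isolated or belong to a component isomorphic to $\mathcal T$ inside that half. By domination and Chebyshev's inequality for the number of isolated vertices, there is a $\delta>0$ such that $|U_1|,|U_2|\ge\delta N$ with probability $1-O(1/N)$.

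Condition on $U_1$, $U_2$ and the graph outside them. Then $X$ is a constant plus $\tau(\mathcal T)(j_1+j_2)$, where $j_i$ counts the copies of $\mathcal T$ in $U_i$. The variables $j_1$ and $j_2$ are conditionally independent. With $M=|U_i|$, the law $q$ of $j_i$ satisfies
\[
\frac{q(j+1)}{q(j)}=\frac{y_N}{j+1}\prod_{r=0}^{k-1}(M-kj-r),
\]
where $y_NN^{k-1}$ tends to a positive constant. This ratio decreases in $j$, so $q$ is unimodal. For $M\ge\delta N$, both $j_*$ and $M-kj_*$ are of order $N$ at the mode $j_*$. Within distance $\sqrt N$ of $j_*$, the logarithm of the ratio is therefore $O(N^{-1/2})$. Hence $q(j_*)\le CN^{-1/2}$.

Summation by parts bounds the characteristic function of $q$ at $\vartheta$ by $2q(j_*)/|1-e^{i\vartheta}|$. Multiplying the bounds for the two halves gives
\[
\big|\E_\beta e^{i\theta X}\big|\le\frac{C}{N\,|1-e^{i\theta\tau(\mathcal T)}|^2}.
\]
For $\theta$ near zero, use one tree with $\tau\ne0$. On the rest of a bounded interval, finitely many trees suffice by the absence of a lattice and compactness. Thus, for every $\theta_0$,
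\begin{equation}
\big|\E_\beta e^{i\theta X}\big|\le\frac{C(\theta_0)}{N\theta^2}\qquad(0<|\theta|\le\theta_0).
\label{eq:char}
\end{equation}
Taking $\theta=s/\sqrt N$ gives $e^{-\sigma^2s^2/2}\le C/s^2$ for all $s\neq0$. So $\sigma^2>0$, that is, $f''<0$.

\emph{Conclusion.} Let $\chi$ be continuous and integrable, with compactly supported Fourier transform. Fourier inversion, the central limit theorem and \eqref{eq:char} give
\[
\sqrt N\,\E_\beta\,\chi(X-Nu)\to\frac1{\sigma\sqrt{2\pi}}\int\chi(y)\,dy .
\]
For $\beta\ne0$, the function $e^{\beta y}1_{\beta y\le0}$ has majorants and minorants of this type whose integrals are arbitrarily close to $1/|\beta|$ \cite{GV}. The limit therefore holds for this function too. Finally,
\[
\mathbb P\big[\beta(g_A-u)\le0\big]=Z_N[\beta\phi]\;e^{N\beta u}\;\E_\beta\big[e^{\beta(X-Nu)}\,1_{\beta(X-Nu)\le0}\big].
\]
Inserting \eqref{eq:main} gives \eqref{eq:tail} and proves Theorem 2. $\square$

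\end{document}
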